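\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\vw}[2]{#1\langle #2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Combinatorial Conversion without Jump-Closure:\\ Zero-Freeness and Fluctuations for Stochastic Rewriting Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Behr, Danos and Garnier derived a formal evolution equation for the moment generating function of pattern counts in a stochastic rewriting system, assuming that the patterns are polynomially jump-closed. We give a convergent theory that needs no closure assumption. It applies to all systems of bounded degree whose rules do not increase mass, including rules with disconnected inputs. At every finite time $t$, the generating function has no zeros in a complex neighborhood of the origin of radius $e^{-O(t)}$, uniformly in the size and structure of the initial graph. Its logarithm is a sum over patterns whose coefficients solve an explicit triangular system. Truncating at patterns of size $k$ gives an error exponentially small in $k$, for all cumulants at once. We deduce Berry--Esseen and concentration bounds, an analytic thermodynamic limit, and large deviations near the mean. We also obtain a central limit theorem for the adaptive voter model, whose degrees are unbounded. Two examples show that the radius must decay exponentially and that the thermodynamic limit can fail for large arguments.
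\end{abstract}

\section{Introduction}

Stochastic graph rewriting is a common language for biochemical reaction systems and adaptive networks. The quantities of interest are the numbers of occurrences of given patterns, and the basic problem is to determine their joint law at time $t$. The main obstacle is that the evolution of a pattern count involves counts of larger patterns, whose evolution involves still larger ones.

Behr, Danos and Garnier~\cite{BDG} isolated the case in which this growth stops, which they call \emph{polynomial jump-closure}. Their Combinatorial Conversion Theorem then gives a partial differential equation for the exponential moment generating function $M(t;\lambda)$. They note that the equation is formal and that closure already fails for their voter model, and they ask for an approximate version of closure.

We show that the growth of patterns can be summed instead of stopped. For graphs with $N$ vertices and bounded degree, we prove that
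\[
 \log M(t;\lambda)=\sum_Q \Psi(t;\lambda;Q)\,n_Q(G)\qquad\text{for } |\lambda|<ce^{-Ct},
\]
where $n_Q(G)$ counts the occurrences of the pattern $Q$ in the initial graph $G$. The patterns with more than $k$ vertices contribute at most $Ne^{-\eps k}$, with $\eps>0$ independent of $N$ and $G$. The coefficients of the remaining patterns solve a closed finite system of differential equations. There is no restriction on the time, the rates or the geometry of $G$. In particular, the fluctuation theory familiar from chemical reaction systems becomes available for rewriting systems with no finite chemical description.

\subsection{Relation to previous work}

Exact reductions of rule-based models and equations for expected pattern counts are developed in~\cite{DFFHK,DHHS}. The rule-algebraic approach began in~\cite{BDG16}, and the search for closed families of observables has recently been automated in~\cite{FJKM}. For finitely many chemical species, Gaussian fluctuations go back to Kurtz~\cite{Kurtz}. Bounds on correlations of each fixed order in mean-field systems are given in~\cite{PPS}, and local limits of particle systems on fixed sparse graphs in~\cite{LRW}.

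The closest convergent expansions known to us concern \emph{short} times. Malyshev~\cite{Mal} used cluster expansions for random graph grammars, and Le Ny and Redig~\cite{LR} used them for lattice dynamics. Bodineau, Gallagher, Saint-Raymond and Simonella~\cite{BGSS} controlled the cumulant generating function of the hard-sphere gas and its Hamilton--Jacobi equation. Such expansions can break down at a finite time~\cite{EFHR}.

Several ingredients of our argument are known. Controlling a cluster expansion through a Hamilton--Jacobi equation is an idea of Brydges and Kennedy~\cite{BK}. Adding idle transitions to make a jump rate constant is Jensen's uniformization~\cite{Jen}. The passage from zero-freeness to normal approximation is standard~\cite{LPRS,MS}, as is the passage from a convergent expansion to locality of a free energy~\cite{BCKL}. What we believe to be new is the estimate of Section~\ref{sec:CC}. It combines a local uniformization of the rules with a maximum principle over all graphs, and it holds at every finite time on arbitrary evolving graphs of bounded degree.

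\subsection{Overview of results and plan of the paper}

Section~\ref{sec:blue} explains the mechanism on one chemical reaction, and Section~\ref{sec:frame} sets up the framework. Section~\ref{sec:CC} proves the main result, Theorem~\ref{thm:main}, and its consequence for approximate closure. Section~\ref{sec:fluct} derives fluctuation bounds, the thermodynamic limit, and an asymptotic form of moment bisimulation. Section~\ref{sec:voter} treats the voter model of~\cite{BDG}. Section~\ref{sec:sharp} shows that the restriction on $\lambda$ is necessary.

\section{The blueprint: an autocatalytic reaction}\label{sec:blue}

For the reaction $X\to2X$ at rate $1$, the probability $p_k$ of having $k$ particles satisfies
\begin{equation}\label{eq:yule}
 \dot p_k=(k-1)p_{k-1}-kp_k .
\end{equation}
Starting from one particle, we obtain
\[
 \sum_kp_k(t)z^k=\frac{ze^{-t}}{1-z(1-e^{-t})}.
\]
The radius of convergence exceeds $1$ at all times, by a margin of order $e^{-t}$. Estimating \eqref{eq:yule} term by term would replace $-kp_k$ by $+kp_k$. The series would then be $ze^t/(1-z(e^t-1))$, which diverges at $z=1$ once $t\ge\log 2$.

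Growing patterns behave in the same way. A pattern with $k$ vertices is touched by rule applications at a rate of order $k$, and each application enlarges it by a bounded amount. Taking absolute values in the resulting expansion gives convergence only for short times. We will arrange the linear part of the equation for $\log M$ so that, as in \eqref{eq:yule}, its only negative coefficient is $-\Lambda k$ and this term balances the positive ones. The nonlinear part can then be absorbed when $\lambda$ is small.

\section{Stochastic mechanics framework for rewriting of bounded degree}\label{sec:frame}

\subsection{Views, rules and observables}

Graphs are finite multigraphs whose vertices and edges have colors from fixed finite sets. Edges may be directed. The degree of a vertex is the number of edges incident to it. Fix $\Delta\ge1$, and let $\Omega_N$ be the finite set of isomorphism classes of graphs with $N$ vertices and degrees at most $\Delta$.

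\begin{defi}
For a nonempty set $A$ of vertices of $G$, the \emph{view} $\vw GA$ is the subgraph induced on $A$, together with a stub for each edge that leaves $A$. A stub records the color and orientation of its edge, but nothing about the other endpoint. For a view $Q$, let $|Q|$ be its number of vertices and $c(Q)$ its number of connected components. Let $n_Q(G)$ be the number of sets $A$ with $\vw GA\cong Q$. Views of views are defined in the same way.
\end{defi}

A \emph{rewriting system} is a finite list of rules. Rule $j$ has a base rate $\kappa_j>0$ and a nonempty input graph $I_j$ with $c_j$ components. It may delete edges of $I_j$, create edges between its vertices, and recolor its vertices. A \emph{match} is an injective morphism from $I_j$ that satisfies a \emph{guard}. A guard is any condition on the morphism that depends only on the view of its vertex image. We include in every guard the condition that the result has degrees at most $\Delta$. This has no effect on a system that already respects the bound.

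An \emph{event} $e$ of $G\in\Omega_N$ is a rule together with a match. Its \emph{support} $D_e$ is the vertex image of the match, and its result is $eG$. It occurs at the mass-action rate
\[
 r_e=\kappa_jN^{1-c_j}.
\]
This defines a Markov chain $(G_t)$ on $\Omega_N$. We write $A\sim e$ if $A$ meets $D_e$. Two locality properties are immediate.
\begin{itemize}
\item If $A\not\sim e$, then $\vw{(eG)}A=\vw GA$.
\item The events of $G$ with support in $B$ are the events of the view $\vw GB$. For these events, $\vw{(eG)}B=e(\vw GB)$.
\end{itemize}

\begin{rem}[Creation and deletion of vertices]\label{rem:mass}
Suppose that each vertex color has a positive integer mass and that no rule increases the total mass. Attach $\mu-1$ numbered dummy leaves to each vertex of mass $\mu$. A rule can then build its output from the vertices of its enlarged input, and turn the surplus into isolated inert vertices. The dangling condition of double-pushout rewriting becomes a guard, and matches correspond bijectively. Such systems are therefore covered, with $N$ equal to the initial mass.
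\end{rem}

Let $R$ bound the number of vertices of every rule input and every observed pattern. The \emph{observables} are
\[
 O_i(G)=\sum_A\varphi_i(\vw GA),\qquad i=1,\dots,d,
\]
where $\varphi_i$ is an integer-valued function of views that vanishes unless the view is connected and has at most $R$ vertices. This includes the number of matches of any connected pattern. Choose $L\ge1$ such that
\[
 \sum_i\sum_{A\ni w}|\varphi_i(\vw GA)|\le L
\]
for every graph $G$ with degrees at most $\Delta$ and every vertex $w$. Finally, put
\[
 \Lambda=\sum_j\kappa_j\,|V(I_j)|\,\Delta^{|E(I_j)|}.
\]
The constants $R$, $L$ and $\Lambda$ do not depend on $N$.

\subsection{Local uniformization}

Write $r(G,K)=\sum_{e:D_e=K}r_e$. The next lemma completes the events at each vertex by idle transitions, which are also local, so that the total rate is constant.

\begin{lem}\label{lem:probe}
There are numbers $q_v(G,K)\ge0$, vanishing unless $v\in K$ and $|K|\le R$, with the following properties.
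\begin{enumerate}
\item[(a)] $q_v(G,K)=\sum_{i=1}^RN^{1-i}\beta_i(\vw GK,v)$. Here $\beta_i$ is invariant under isomorphism, does not depend on $N$, and vanishes unless $c(\vw GK)\le i$.
\item[(b)] $\sum_Kq_v(G,K)=\Lambda$ for every $v$.
\item[(c)] $\sum_v\sum_{K\ni w}q_v(G,K)\le R\Lambda$ for every $w$.
\item[(d)] $q_v(G,K)\ge r(G,K)$ whenever $v\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
For each rule $j$ and each vertex $x$ of $I_j$, fix a way of building $I_j$ from $x$ in steps. A \emph{root step} adds a vertex of a new component. An \emph{edge step} adds an edge at a vertex already present, together with its other endpoint if that endpoint is new. There are $c_j-1$ root steps and $|E(I_j)|$ edge steps.

The following random procedure tries to construct a match that sends $x$ to $v$. In a root step it draws a uniform vertex of $G$. In an edge step it picks each edge at the relevant image vertex with probability $1/\Delta$, and stops with the remaining probability. It also stops as soon as a choice is incompatible with an injective morphism. At the end it checks the guard. Its \emph{visited set} consists of $v$ and the vertices reached as candidate images of new vertices of $I_j$. Define
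\[
 q_v(G,K)=\sum_{j,x}\kappa_j\Delta^{|E(I_j)|}\,\Pb(\text{the visited set is }K).
\]

Property (b) is immediate. Each match with $x\mapsto v$ is produced with probability $N^{1-c_j}\Delta^{-|E(I_j)|}$, and the visited set is then its support. This proves (d).

The runs with visited set $K$ and exactly $i-1$ root steps have total probability $N^{1-i}$ times a function of $(\vw GK,v)$. If such a run exists, then $\vw GK$ has at most $i$ components. This proves (a).

For (c), let $J_{uu'}$ be the number of edges between $u$ and $u'$, divided by $\Delta$. This matrix is symmetric with row sums at most $1$. Fix a vertex $y$ of $I_j$. If $y$ lies in the component of $x$, the probability that $w$ is the candidate for $y$ is at most $(J^n)_{vw}$, for some $n$ depending only on the building order. Otherwise it is at most $N^{-1}\sum_u(J^n)_{uw}\le1/N$. In both cases the sum over $v$ is at most $1$. Summing over the at most $R$ choices of $y$ gives (c).
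\end{proof}

In particular, each vertex is touched by events at total rate at most $\Lambda$. Define
\[
 h(G,A)=\sum_{e\sim A}r_e,\qquad
 \ell(G,A,K)=\sum_{v\in A}q_v(G,K)-\mathbf 1_{A\cap K\ne\emptyset}\,r(G,K).
\]
The \emph{idle rate} $\ell(G,A,K)$ depends only on $\vw GK$ and $A\cap K$, and vanishes unless $A$ meets $K$. By (b) and (d),
\begin{equation}\label{eq:idle}
 0\le\ell(G,A,K)\le\sum_{v\in A}q_v(G,K),\qquad \sum_K\ell(G,A,K)=\Lambda|A|-h(G,A).
\end{equation}

\subsection{Dynamics of exponential moment generating functions}

For $\lambda\in\mathbb C^d$, let
\[
 M(t;\lambda;G)=\E_G\,e^{\lambda\cdot O(G_t)}.
\]
In the notation of~\cite{BDG} this is $\langle|e^{\lambda\cdot O}e^{tH}|G\rangle$. Since $\Omega_N$ is finite, $M$ is entire in $(t,\lambda)$. It is the unique solution of
\begin{equation}\label{eq:back}
 \partial_tM(G)=\sum_er_e\bigl(M(eG)-M(G)\bigr),\qquad M|_{t=0}=e^{\lambda\cdot O}.
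\end{equation}
Consequently $M=e^S$ for any solution $S$ of the Hamilton--Jacobi equation
\begin{equation}\label{eq:HJ}
 \partial_tS(G)=\sum_er_e\bigl(e^{S(eG)-S(G)}-1\bigr),\qquad S|_{t=0}=\lambda\cdot O.
\end{equation}

\section{Analytic combinatorial conversion}\label{sec:CC}

An \emph{interaction} is a complex function $\Psi$ on the finitely many isomorphism classes of views of graphs in $\Omega_N$. For a graph or view $Q$, write $\Psi_Q(A)=\Psi(\vw QA)$. We measure interactions by the norms
\[
 \|\Psi\|_\eps=\max_{G\in\Omega_N}\ \max_{w}\ \sum_{A\ni w}|\Psi_G(A)|\,e^{\eps|A|}.
\]

\begin{defi}
Let $Q$ be a view with vertex set $B$. For an event $e$ of $Q$, put $d_e(A)=\Psi_{eQ}(A)-\Psi_Q(A)$. Define
\begin{equation}\label{eq:F}
\begin{aligned}
 (\mathcal F\Psi)(Q)={}&-\Lambda|B|\,\Psi(Q)+\sum_{A\cup K=B}\ell(Q,A,K)\,\Psi_Q(A)
 +\sum_er_e\sum_{\substack{A\sim e\\ A\cup D_e=B}}\Psi_{eQ}(A)\\
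 &+\sum_er_e\sum_{n\ge2}\frac1{n!}\sum_{\substack{A_1,\dots,A_n\sim e\\ D_e\cup A_1\cup\dots\cup A_n=B}}\ \prod_{i=1}^nd_e(A_i).
\end{aligned}
\end{equation}
The \emph{conversion equation} is
\begin{equation}\label{eq:conv}
 \partial_t\Psi=\mathcal F\Psi,\qquad \Psi|_{t=0}=\lambda\cdot\varphi.
\end{equation}
\end{defi}

The map $\mathcal F$ is entire. It is also \emph{triangular}: $(\mathcal F\Psi)(Q)$ involves only views with at most $|Q|$ vertices.

\begin{lem}\label{lem:sum}
If $\Psi$ solves \eqref{eq:conv}, then $S(G)=\sum_B\Psi_G(B)$ solves \eqref{eq:HJ}.
\end{lem}

\begin{proof}
Sum \eqref{eq:F} over the views $Q=\vw GB$. By \eqref{eq:idle}, the first two terms give
\[
 -\sum_Ah(G,A)\Psi_G(A)=-\sum_er_e\sum_{A\sim e}\Psi_G(A).
\]
The third term gives $\sum_er_e\sum_{A\sim e}\Psi_{eG}(A)$. By locality, $x_e:=S(eG)-S(G)$ equals $\sum_{A\sim e}d_e(A)$. The first three terms therefore sum to $\sum_er_ex_e$, and the fourth gives $\sum_er_e(e^{x_e}-1-x_e)$. The initial conditions agree.
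\end{proof}

The central estimate is the following. The factor $\omega$ allows time to run in a complex direction.

\begin{lem}[Maximum principle]\label{lem:max}
Let $|\omega|=1$ and let $\Psi(s)$ solve $d\Psi/ds=\omega\mathcal F\Psi$. Let $\eps(s)$ be continuously differentiable and put $m(s)=\|\Psi(s)\|_{\eps(s)}$. At any $s$ where
\[
 m\le\eps\le\frac1{20R}\qquad\text{and}\qquad \eps'\le-\Lambda\,(6R\eps+1-\operatorname{Re}\omega),
\]
the right derivative of $m$ is at most $3R\Lambda m$.
\end{lem}

\begin{proof}
Put $b_G(A)=|\Psi_G(A)|e^{\eps|A|}$ and $W(G,w)=\sum_{A\ni w}b_G(A)$. The function $m$ is the maximum of the finitely many functions $W(G,w)$. It suffices to bound the right derivative of $W(G,w)$ for a pair that attains the maximum. Fix such a pair, and define
\[
 Y=\sum_{A\ni w}|A|\,b_G(A),\qquad
 X=\sum_er_e\sum_{\substack{A\ni w\\A\sim e}}b_G(A),\qquad
 X'=\sum_er_e\sum_{\substack{A\ni w\\A\sim e}}b_{eG}(A).
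\]
We have $X=\sum_{A\ni w}h(G,A)b_G(A)\le\Lambda Y$. By locality and maximality,
\[
 X'-X=\sum_er_e\bigl(W(eG,w)-W(G,w)\bigr)\le0.
\]
Hence
\begin{equation}\label{eq:XX}
 X'\le X\le\Lambda Y.
\end{equation}

If $z'=-\alpha z+f$, the right derivative of $|z|$ is at most $-(\operatorname{Re}\alpha)|z|+|f|$. The variation of $\eps$ and the first term of \eqref{eq:F} therefore contribute $(\eps'-\Lambda\operatorname{Re}\omega)Y$. For the other three terms we take absolute values, multiply by $e^{\eps|B|}$, and sum over $B\ni w$. The sets $K$ and $D_e$ have at most $R$ vertices, so each costs at most a factor $e^{\eps R}$.

In the second term, either $w\in A$ or $w\in K$. By \eqref{eq:idle} and Lemma~\ref{lem:probe}(c), its contribution is at most
\[
 e^{\eps R}\Bigl(\sum_{A\ni w}\bigl(\Lambda|A|-h(G,A)\bigr)b_G(A)+\sum_v\sum_{K\ni w}q_v(G,K)\,W(G,v)\Bigr)
 \le e^{\eps R}(\Lambda Y-X+R\Lambda m).
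\]

In the third term, either $w\in A$ or $w\in D_e$. We have $\sum_{A\sim e}b_{eG}(A)\le Rm$, and the events with $w\in D_e$ have total rate at most $\Lambda$. The contribution is therefore at most $e^{\eps R}(X'+R\Lambda m)$.

For the fourth term, put
\[
 g_e=\sum_{A\sim e}\bigl(b_G(A)+b_{eG}(A)\bigr)\le2Rm,\qquad \gamma=e^{2Rm}-1,
\]
and let $g_{e,w}$ be the part of $g_e$ with $w\in A$. The vertex $w$ lies in $D_e$ or in one of the $n$ sets $A_i$. Since $\sum_er_eg_{e,w}=X+X'$, the contribution is at most
\[
 e^{\eps R}\sum_er_e\sum_{n\ge2}\frac{\mathbf 1_{w\in D_e}\,g_e^n+n\,g_{e,w}\,g_e^{n-1}}{n!}
 \le e^{\eps R}\gamma\,(2R\Lambda m+X+X').
\]

Adding these bounds and using \eqref{eq:XX}, the right derivative is at most
\[
 \Bigl(\eps'-\Lambda\operatorname{Re}\omega+\Lambda e^{\eps R}(1+2\gamma)\Bigr)Y+2R\Lambda e^{\eps R}(1+\gamma)\,m.
\]
Put $x=R\eps\le1/20$. Since $m\le\eps$,
\[
 e^{x}(1+2\gamma)\le2e^{3x}-e^x\le1+6x,\qquad 2e^x(1+\gamma)\le2e^{3x}\le3.
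\]
The coefficient of $Y$ is thus nonpositive, and the lemma follows.
\end{proof}

For $T\ge0$, define
\[
 \delta_T=\frac{e^{-9R\Lambda T}}{50RL},\qquad \eps_T=\frac{e^{-6R\Lambda T}}{40R},\qquad \eta_T=\frac{\eps_T}{3\Lambda},
\]
and
\[
 U_T=\bigl\{(t,\lambda)\in\mathbb C\times\mathbb C^d:\ \operatorname{dist}(t,[0,T])<\eta_T,\ \max_i|\lambda_i|<\delta_T\bigr\}.
\]

\begin{thm}[Analytic Combinatorial Conversion Theorem]\label{thm:main}
For every $T\ge0$ and every $N$, the conversion equation has a holomorphic solution on $U_T$, and $\|\Psi\|_{\eps_T}\le\eps_T$ there. Consequently, for every $G\in\Omega_N$, the function $M(t;\lambda;G)$ has no zeros in $U_T$. It has the holomorphic logarithm
\[
 S(t;\lambda;G)=\sum_Q\Psi(t;\lambda;Q)\,n_Q(G).
\]
For every event $e$ and every $k\ge0$, the following bounds hold on $U_T$:
\begin{equation}\label{eq:bounds}
 |S(G)|\le N,\qquad |S(eG)-S(G)|\le\frac1{20},\qquad \sum_{|Q|>k}|\Psi(Q)|\,n_Q(G)\le Ne^{-\eps_Tk}.
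\end{equation}
\end{thm}

\begin{proof}
Fix $\lambda$ with $\max_i|\lambda_i|<\delta_T$. First let time run along $[0,T]$, with $\omega=1$ and
\[
 \eps(t)=\frac{e^{-6R\Lambda t}}{20R}\ge2\eps_T.
\]
Initially $m(0)\le\delta_TLe^{1/20}$. As long as $m\le\eps$, Lemma~\ref{lem:max} gives $m(t)\le m(0)e^{3R\Lambda t}$.

Next leave the real axis at any $t_0\in[0,T]$, in any direction $\omega$, for a distance $s<\eta_T$. Use $\eps(s)=2\eps_T-3\Lambda s\ge\eps_T$. Lowering $\eps$ at $t_0$ does not increase the norm, and the condition on $\eps'$ holds because $6R\eps+1-\operatorname{Re}\omega\le3$. As long as $m\le\eps$, the norm grows by a further factor of at most $e^{3R\Lambda\eta_T}\le e^{1/40}$.

Along the whole path we therefore have
\[
 m\le\delta_TL\,e^{3/40}e^{3R\Lambda T}=\tfrac45e^{3/40}\,\eps_T<\eps_T.
\]
By continuity the condition $m\le\eps$ never fails. The solution stays bounded, so it continues to the end of the path. It thus extends holomorphically to each disc of radius $\eta_T$ centered on $[0,T]$. These extensions agree on the real axis and hence on overlaps. Dependence on $\lambda$ is holomorphic by the usual theorem on parameters in differential equations.

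Lemma~\ref{lem:sum} gives $M=e^S$. The first and third bounds in \eqref{eq:bounds} follow by summing the norm bound over all $N$ vertices. The second follows by summing it over $D_e$ in both $G$ and $eG$, which gives $2R\eps_T\le1/20$.
\end{proof}

To express the result in connected observables, we use a version for views of the familiar product formula for pattern counts (compare~\cite{BDG}).

\begin{lem}\label{lem:poly}
Let $Q$ have components $Q_1,\dots,Q_c$. Then
\[
 n_Q=\alpha_Q^{-1}n_{Q_1}\cdots n_{Q_c}+p_Q,
\]
where $\alpha_Q$ is a positive integer and $p_Q$ is a polynomial of degree less than $c$ in the counts of connected views with at most $|Q|$ vertices. Neither $\alpha_Q$ nor $p_Q$ depends on $N$.
\end{lem}

\begin{proof}
The product counts tuples $(A_1,\dots,A_c)$ with $\vw G{A_i}\cong Q_i$. Sort them by the view of their union. If the sets are disjoint and pairwise nonadjacent, that view is $Q$. Otherwise it has fewer than $c$ components and at most $|Q|$ vertices. The number of tuples with a given union depends only on its view. Induct on $c$.
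\end{proof}

\begin{cor}[Approximate jump-closure]\label{cor:closure}
For each $k$, the coefficients $\Psi(Q)$ with $|Q|\le k$ solve a closed system of ordinary differential equations, whose dimension is bounded independently of $N$. The truncation
\[
 S_k=\sum_{|Q|\le k}\Psi(Q)\,n_Q(G)
\]
is a polynomial in the counts of connected views with at most $k$ vertices, and $|S-S_k|\le Ne^{-\eps_Tk}$ on $U_T$. For $t\in[0,T]$, the derivatives of $S_k$ at $\lambda=0$ give every joint cumulant of order $n$ with error at most $N\,n!\,\delta_T^{-n}e^{-\eps_Tk}$.
\end{cor}

\begin{proof}
Combine triangularity, Lemma~\ref{lem:poly}, \eqref{eq:bounds} and Cauchy's estimate.
\end{proof}

\section{Fluctuations and asymptotic moment bisimulation}\label{sec:fluct}

\subsection{Bounds for a finite system}

Let $d=1$ and write $F$ for the observable. Its \emph{activity} is the rate at which it changes:
\[
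 a(G)=\sum_{e:\,F(eG)\ne F(G)}r_e.
\]
For a random variable with positive variance, let $d_{\mathrm K}$ be the supremum distance between the distribution function of its standardization and that of the standard normal law.

\begin{thm}[Fluctuation bounds]\label{thm:fluct}
Fix $G\in\Omega_N$ and $t>0$. Let $\mu$, $\sigma^2$ and $C_n$ be the mean, variance and $n$th cumulant of $F(G_t)$. Put $\delta=\delta_t$ and $\tau=1/(1200R^2\Lambda L)$. Then:
\begin{enumerate}
\item[(i)] $|C_n|\le N\,n!\,\delta^{-n}$ for all $n\ge1$;
\item[(ii)] $\Pb(|F(G_t)-\mu|\ge x)\le2\exp\bigl(-\delta^2x^2/(8N)\bigr)$ for all $x\ge0$;
\item[(iii)] $d_{\mathrm K}\le30N/(\delta\sigma)^3$ if $\sigma>0$;
\item[(iv)] $\sigma^2\ge\frac14\int_{\max(0,t-\tau)}^t\E_G\,a(G_s)\,ds$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is Cauchy's estimate applied to $|S|\le N$.

For real $|\lambda|\le\delta/2$, part (i) gives $S\le\lambda\mu+2N\lambda^2/\delta^2$. Markov's inequality with $\lambda=\pm\delta^2x/(4N)$ proves (ii) for $x\le2N/\delta$. Larger deviations are impossible, since $|F|\le NL<N/\delta$.

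For (iii), put $\beta=N/(\delta\sigma)^3$ and $\Theta=1/(8\beta)$. Since $\sigma^2\le2N/\delta^2$, we have $\Theta\le\delta\sigma/4$. For $|\theta|\le\Theta$, part (i) shows that the standardized characteristic function is
\[
 \chi(\theta)=e^{-\theta^2/2+\rho(\theta)},\qquad |\rho(\theta)|\le2\beta|\theta|^3\le\theta^2/4.
\]
Hence $|\chi(\theta)-e^{-\theta^2/2}|\le2\beta|\theta|^3e^{-\theta^2/4}$. Esseen's inequality~\cite[XVI.3]{Fel} gives
\[
 d_{\mathrm K}\le\frac1\pi\int_{-\Theta}^\Theta\frac{|\chi(\theta)-e^{-\theta^2/2}|}{|\theta|}\,d\theta+\frac{24}{\pi\sqrt{2\pi}\,\Theta}\le30\beta.
\]

For (iv), put $u_s(G)=\partial_\lambda S(s;0;G)$, which equals $\E_GF(G_s)$ for real $s\ge0$. By \eqref{eq:bounds} with $T=0$, the function $f(s)=u_s(eG)-u_s(G)$ has modulus at most $1/(20\delta_0)$ on the disc $|s|<\eta_0$. Schwarz's lemma gives $|f(s)-f(0)|\le1/2$ for $0\le s\le5\eta_0\delta_0=\tau$. If $e$ changes the integer $F$, then $|f(s)|\ge1/2$ in this range. Finally, the martingale $u_{t-s}(G_s)$ gives
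\[
 \sigma^2=\int_0^t\E_G\sum_er_e\bigl(u_{t-s}(eG_s)-u_{t-s}(G_s)\bigr)^2\,ds,
\]
and (iv) follows.
\end{proof}

Let $Z=2R(\Delta+1)^{R-1}$. This bounds the size of the ball of radius $R-1$ around the support of an event.

\begin{cor}\label{cor:BE}
Suppose that $a(G)\ge\alpha N$ with $\alpha>0$. Then $\sigma^2\ge\frac14\min(t,\tau)\,\alpha Ne^{-\Lambda Zt}$. In particular, $d_{\mathrm K}=O(N^{-1/2})$ at each fixed $t>0$. There is also $c>0$ such that $d_{\mathrm K}\to0$ uniformly for $\tau\le t\le c\log N$.
\end{cor}

\begin{proof}
An event remains available, with the same effect on $F$, until some event touches the ball of radius $R-1$ around its support. This happens at rate at most $\Lambda Z$. Thus $\E_Ga(G_s)\ge a(G)e^{-\Lambda Zs}$. Apply parts (iv) and (iii) of Theorem~\ref{thm:fluct}.
\end{proof}

\subsection{The thermodynamic limit}

Fix the rules, the observables and $\Delta$. A sequence $G^{(N)}\in\Omega_N$, with $N$ tending to infinity through any set of values, is \emph{locally convergent} if $n_Q(G^{(N)})/N$ has a limit $x_Q$ for every connected view $Q$. For a disconnected view put $x_Q=\alpha_Q^{-1}x_{Q_1}\cdots x_{Q_c}$. Lemma~\ref{lem:poly} then gives $N^{-c(Q)}n_Q(G^{(N)})\to x_Q$ for every $Q$.

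\begin{thm}[Thermodynamic limit]\label{thm:limit}
There are functions $\psi(t;\lambda;Q)$, depending only on the rules and the observables, with the following property. For every locally convergent sequence and every $T$, the functions $N^{-1}S(t;\lambda;G^{(N)})$ converge locally uniformly on $U_T$ to a holomorphic function $\Gamma$, and
\begin{equation}\label{eq:Gamma}
 \Bigl|\Gamma(t;\lambda)-\sum_{|Q|\le k}\psi(t;\lambda;Q)\,x_Q\Bigr|\le e^{-\eps_Tk}\qquad(k\ge0).
\end{equation}
For each $k$, the functions $\psi(Q)$ with $|Q|\le k$ solve a closed finite system of differential equations that does not involve $N$.
\end{thm}

\begin{proof}
Fix $k$ and take $N\ge(\Delta+1)k$. Attaching a new leaf to each stub shows that every view with at most $k$ vertices and degrees at most $\Delta$ occurs in $\Omega_N$. Put $\psi_N(Q)=N^{c(Q)-1}\Psi(Q)$.

We first check that the equation for $\psi_N$ contains no positive power of $N$. Consider a term of \eqref{eq:F} that belongs to an event $e$ of rule $j$ and to sets $A_1,\dots,A_n\sim e$, with $n\ge1$. It involves views $P_i\in\{\vw Q{A_i},\vw{(eQ)}{A_i}\}$ and carries the factor $N^{1-c_j}\prod_iN^{1-c(P_i)}$. Every edge in which $Q$ and $eQ$ differ has both ends in $D_e$. Hence each vertex in a component of $P_i$ that meets $D_e$ is joined to $D_e$ in $Q$, and the other components of $P_i$ are connected in $Q$. At least one component of each $P_i$ meets $D_e$, so
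\[
 c(Q)\le c_j+\sum_i\bigl(c(P_i)-1\bigr).
\]
After multiplication by $N^{c(Q)-1}$, the exponent of $N$ is therefore nonpositive. The same count applies to the idle term, by Lemma~\ref{lem:probe}(a) and because $A$ meets $K$. Thus
\[
 \partial_t\psi_N=\mathcal G_k(\psi_N,1/N),\qquad \psi_N|_{t=0}=\lambda\cdot\varphi,
\]
where $\mathcal G_k$ is entire and does not depend on $N$.

Next we bound $\psi_N(Q)$. Take a graph in $\Omega_N$ that contains $p=\lfloor N/((\Delta+1)k)\rfloor$ disjoint copies of the completion of $Q$ by leaves. Choose the first component of $Q$ in the first copy, and each other component in any copy. This gives $p^{c(Q)-1}$ different sets with view $Q$, all containing a common vertex. Theorem~\ref{thm:main} gives $|\Psi(Q)|\le p^{1-c(Q)}$. So $\psi_N$ is bounded on $U_T$, uniformly in $N$.

By Montel's theorem and uniqueness for differential equations, $\psi_N$ converges locally uniformly to the solution $\psi$ of $\partial_t\psi=\mathcal G_k(\psi,0)$ with the same initial value. Hence
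\[
 N^{-1}S_k=\sum_{|Q|\le k}\psi_N(Q)\,N^{-c(Q)}n_Q(G^{(N)})\longrightarrow\sum_{|Q|\le k}\psi(Q)\,x_Q.
\]
The uniform tail bound in \eqref{eq:bounds} completes the proof.
\end{proof}

\begin{cor}\label{cor:CLT}
Fix $t\ge0$ and a locally convergent sequence of initial graphs.
\begin{enumerate}
\item[(i)] The vector $N^{-1/2}\bigl(O(G_t)-\E\,O(G_t)\bigr)$ converges in law to a centered Gaussian vector with covariance $\partial_\lambda^2\Gamma(t;0)$.
\item[(ii)] Suppose that $d=1$ and $\partial_\lambda^2\Gamma(t;0)>0$. For $0<\lambda<\delta_t$ and $x=\partial_\lambda\Gamma(t;\lambda)$,
\[
 \lim_{N\to\infty}N^{-1}\log\Pb\bigl(O(G_t)\ge Nx\bigr)=\Gamma(t;\lambda)-\lambda x.
\]
\end{enumerate}
\end{cor}

\begin{proof}
For (i), expand $S$ to second order at $\lambda=i\theta/\sqrt N$. The remainder is $O(N^{-1/2})$ by \eqref{eq:bounds}.

The upper bound in (ii) is Markov's inequality. For the lower bound, note that $\Gamma(t;\cdot)$ is convex, analytic and not affine, so its derivative is strictly increasing. Tilt the law by $e^{\lambda'O}$ with $\lambda<\lambda'<\delta_t$. Under the tilted law, $O(G_t)/N$ has variance $O(1/N)$ and its mean tends to $x'=\partial_\lambda\Gamma(t;\lambda')>x$. The lower limit is therefore at least $\Gamma(t;\lambda')-\lambda'x'$. Let $\lambda'$ decrease to $\lambda$.
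\end{proof}

\subsection{Asymptotic moment bisimulation}

Consider two systems, each with $d$ observables and a locally convergent sequence of initial graphs. We call them \emph{asymptotically moment bisimilar} if their functions $\Gamma$ agree near $\lambda=0$ at every time $t\ge0$. Equivalently, all joint cumulants have the same leading order in $N$. As with the exact notion of~\cite{BDG}, this relation is determined by static combinatorial data.

\begin{cor}\label{cor:bisim}
\begin{enumerate}
\item[(i)] Each derivative $\partial_t^n\Gamma(0;\lambda)$ is a polynomial in finitely many of the connected densities $x_Q$. Two systems are asymptotically moment bisimilar if and only if these derivatives agree near $\lambda=0$ for all $n$. In particular, agreement on a short time interval implies agreement at all times.
\item[(ii)] On each $U_T$, the function $\Gamma$ is a locally uniform limit of normalized cumulant generating functions of finite first-order chemical reaction systems with linear observables.
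\end{enumerate}
\end{cor}

\begin{proof}
For (i), we claim that for $n\ge1$ the derivative $\partial_t^n\Psi(Q)$ vanishes at $t=0$ when $|Q|>Zn$. Differentiate \eqref{eq:F} $n-1$ times. In a nonzero term, the differentiated factors occupy at most $Z(n-1)$ vertices, by induction. The undifferentiated factors are initial values. Together with $K$ or $D_e$, they occupy at most $Z$ vertices. This proves the claim, which passes to $\psi$. Differentiating \eqref{eq:Gamma} term by term gives the first assertion. The others follow from the identity theorem on $U_T$, with $T$ arbitrary.

For (ii), fix one graph $G^{(m)}$ of the sequence. Introduce a species $X_G$ for each $G\in\Omega_m$ and a reaction $X_G\to X_{eG}$ of rate $r_e$ for each event. Start from $n$ molecules of $X_{G^{(m)}}$ and observe $\sum_GO(G)\,\#X_G$. The cumulant generating function, divided by the total mass $nm$, is $m^{-1}S(t;\lambda;G^{(m)})$. This tends to $\Gamma$ as $m\to\infty$.
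\end{proof}

\section{Application example case study: the voter model}\label{sec:voter}

The voter model of~\cite{BDG} acts on undirected multigraphs with white and black vertices. An edge is \emph{discordant} if its ends have different colors. There are four kinds of transition, each applied to a discordant edge.
\begin{itemize}
\item Its black end is moved to a given third vertex, at rate $\kappa_0/N$.
\item Its white end is moved to a given third vertex, at rate $\kappa_1/N$.
\item One endpoint adopts the color of the other, at rates $\kappa_{01}$ and $\kappa_{10}$ for the two directions.
\end{itemize}
We have given the two rewiring rules their mass-action scaling. Closely related models are studied in~\cite{Dur,BS}. The observables are the vertex counts $O_w,O_b$ and the edge counts $O_{ww},O_{wb},O_{bb}$.

The exact solution in~\cite{BDG} requires $\kappa_{01}=\kappa_{10}=0$, since closure fails otherwise. We treat the case in which all four rates are positive. Degrees are unbounded in this model, but the constants in Theorem~\ref{thm:main} are good enough to let $\Delta$ grow with $N$.

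\begin{thm}\label{thm:voter}
Fix $t>0$ and $b\ge1$. Suppose that the initial graphs have $N$ vertices, at most $bN$ edges, no loops, and maximum degree $o(\log N)$. Suppose also that they have at least $N/b$ discordant edges and at least $N/b$ vertices of each color. Then each of the five observables satisfies, at time $t$,
\[
 \sigma^2=N^{1+o(1)}\qquad\text{and}\qquad d_{\mathrm K}\le N^{-1/2+o(1)}.
\]
\end{thm}

The hypotheses hold with probability tending to one for sparse Erd\H os--R\'enyi graphs with independent, nondegenerate colors.

\begin{proof}
Put $j=\lceil8\log N/\log\log N\rceil$, and let $\Delta$ be the initial maximum degree plus $j$. Then $\Delta=o(\log N)$. Let the \emph{capped} model be the one in which transitions that would exceed degree $\Delta$ are forbidden.

The number of edges is conserved, so a given vertex receives new edges at rate at most $\nu=(\kappa_0+\kappa_1)b$. The probability that it receives at least $j$ of them by time $t$ is at most
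\[
 (\nu t)^j/j!=N^{-8+o(1)}.
\]
The two models can therefore be coupled to agree up to time $t$, except with probability $N^{-7+o(1)}$. All five observables are $O(N)$, so their means and variances in the two models differ by $O(N^{-4})$. It suffices to prove the theorem for the capped model.

In that model $R=3$, and we may take $L=\Delta$ for each observable. Every rule input has exactly one edge, so $\Lambda=O(\Delta)$. Consequently $\delta_t$, $\tau$ and $e^{-3\Lambda t}$ are all $N^{-o(1)}$. Theorem~\ref{thm:fluct}(i) gives $\sigma^2\le N^{1+o(1)}$.

For the lower bound, we exhibit events that change each observable.
\begin{itemize}
\item A change of color changes $O_w$ and $O_b$.
\item Moving the black end of a discordant edge to a white vertex changes $O_{ww}$ and $O_{wb}$.
\item Moving its white end to a black vertex changes $O_{bb}$.
\end{itemize}
In each case the hypotheses provide initial events of total rate at least $cN$, for a constant $c>0$. Each such event remains available, with the stated effect, until one of its at most three vertices is touched. Hence $\E\,a(G_s)\ge cNe^{-3\Lambda t}$ for $s\le t$. Theorem~\ref{thm:fluct}(iv) gives $\sigma^2\ge N^{1-o(1)}$, and part (iii) gives the bound on $d_{\mathrm K}$.
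\end{proof}

\section{Application example case study: the limits of the expansion}\label{sec:sharp}

Our first example shows that the exponential decay of $\delta_T$ cannot be avoided.

\begin{prop}
There are a fixed system with $\Delta=3$ and a fixed observable with the following property. For every $t\ge9$, there are arbitrarily large initial graphs for which $M(t;\cdot)$ has a zero of modulus at most $(\pi+1)\,2^{-\lfloor(t-9)/3\rfloor}$.
\end{prop}

\begin{proof}
Use four vertex colors: seed, blank, $0$ and $1$. A seed turns into $0$ at rate $1$ and into $1$ at rate $1$. A vertex colored $0$ or $1$ passes its color to each blank neighbor at rate $1$. Let $O$ count the vertices colored $1$.

Put $h=\lfloor(t-9)/3\rfloor$. Start from the complete binary tree of depth $h$, with a seed at the root and all other vertices blank. It has $N=2^{h+1}-1$ vertices. A given leaf is colored after a sum of $h+1$ independent exponential times, each of rate at least $1$. By Markov's inequality and a union bound, some vertex is still uncolored at time $t$ with probability at most
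\[
 2^h\cdot2^{h+1}e^{-t/2}\le2e^{-9/2}.
\]
Eventually $O$ equals $0$ or $N$, with equal probabilities. Put $z=N\lambda$. On the circle $|z-i\pi|=1$ we therefore have
\[
 \Bigl|M(t;z/N)-\frac{1+e^z}2\Bigr|\le4e^{-7/2}<\frac{3-e}2\le\Bigl|\frac{1+e^z}2\Bigr|.
\]
Rouch\'e's theorem gives a zero with $|\lambda|\le(\pi+1)/N\le(\pi+1)2^{-h}$. Disjoint copies of the tree evolve independently, so their union has the same zero.
\end{proof}

The second example shows that Theorem~\ref{thm:limit} does not extend to all real $\lambda$. It uses the familiar fact that the maximum cut is not a local parameter.

\begin{prop}
There is a system with $\Delta=6$ for which, at every $t>0$ and for all sufficiently large real $\lambda$, the quantity $N^{-1}\log M(t;\lambda)$ fails to converge along some locally convergent sequence.
\end{prop}

\begin{proof}
Let every vertex switch between white and black at rate $1$, starting from white, and let $O$ count discordant edges. At time $t$ every coloring has probability at least $p^N$, where $p=(1-e^{-2t})/2$. For $\lambda>0$ it follows that
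\[
 \lambda\operatorname{maxcut}(G)+N\log p\le\log M(t;\lambda;G)\le\lambda\operatorname{maxcut}(G).
\]
By~\cite{LPS}, there are $6$-regular graphs with girth tending to infinity whose adjacency eigenvalues are all at least $-2\sqrt5$. Their maximum cuts are at most $(6+2\sqrt5)N/4<2.62N$. Their bipartite double covers have the same local limit, and have maximum cut equal to three times the number of vertices. Alternate between the two families. If $0.38\lambda>\log(1/p)$, then $N^{-1}\log M$ does not converge.
\end{proof}

\section{Conclusion and outlook}

For rewriting systems of bounded degree that do not increase mass, the growth of patterns does not obstruct a quantitative theory of their counts. The cumulant generating function has a convergent expansion at every finite time, and every truncation is a closed finite system with a controlled error. This provides the approximate closure sought in~\cite{BDG}, together with Gaussian fluctuations and large deviations near the mean.

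Three questions remain open. First, we do not treat systems with unlimited synthesis, where the rate per vertex has no uniform bound. Second, for the voter model without a degree cap we obtain normal approximation, but not a zero-free neighborhood independent of $N$. Third, $\delta_T$ must shrink in general, and it would be useful to characterize the systems for which it can be chosen independently of $T$.

\end{document}
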